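\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ta}{\widetilde{\alpha}}
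\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Minimal exponent and spectrum]{The minimal exponent and the spectrum of an arbitrary local complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a local complete intersection of codimension $r$ with minimal exponent $\ta>r-1$, Dirks proved that every spectral number is at least $\ta-r+1$, and that this bound is attained at an isolated singularity. We show that the bound is attained if and only if the minimal exponent is finitely determined. Once the spectra of general partial intersections are included, the same criterion holds with no restriction on $\ta$.

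We also identify the coefficient of the spectrum at the bound with a value of the Hilbert function of a reduced projective scheme. As an application, we express the minimal exponent of every local complete intersection in terms of spectra.
\end{abstract}

\maketitle

\section{Introduction}

The minimal exponent of a hypersurface singularity is the negative of the largest root of its reduced Bernstein-Sato polynomial \cite{Sai94}. For an isolated singularity, it is also the exponent of the first term of Steenbrink's spectrum, and that term has coefficient $1$.

Both invariants exist for a local complete intersection (LCI) $Z$ of pure codimension $r$ in a smooth complex variety $X$. The minimal exponent $\ta_x(Z)$ was defined by Chen, Dirks, Musta\c{t}\u{a} and Olano \cite{CDMO}. The reduced spectrum
\[ \Sp(Z,x)=\sum_{\beta>0}\overline m_{\beta,x}\,t^\beta \]
was defined by Dimca, Maisonobe and Saito \cite{DMS}. Let $\Sp_{\min}(Z,x)$ be the least exponent occurring in it, or $\infty$ if the spectrum is zero. Using microlocalization, Dirks \cite[Thm.~1.1]{Dir} proved that if $\ta_x(Z)>r-1$, then
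\begin{equation}\label{eq-Dirks}
\ta_x(Z)-r+1\leq \Sp_{\min}(Z,x),
\end{equation}
and that equality holds if moreover $x$ is an isolated singular point.

This leaves two cases open. If $\ta_x(Z)\leq r-1$, then \eqref{eq-Dirks} carries no information, even for isolated singularities. If the singularity is not isolated, then \eqref{eq-Dirks} can be strict \cite[Rmk.~1.2]{Dir}. In fact, Kerr, Laza and Saito \cite{KLS} point out that, already for hypersurfaces, one needs the spectra at nearby points to recover the minimal exponent. In subsequent work, Dirks, Maxim and Olano \cite{DMO} related the minimal exponent to spectral characteristic classes and gave a second proof of the equality for isolated singularities in the same range. Dirks, Olano and Raychaudhury \cite{DOR} proved inequalities of this type for the integer spectral numbers.

In this paper we treat both cases. Choose equations $f_1,\dots,f_r$ for $Z$ near $x$, replace them by general $\CC$-linear combinations, and put
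\[ Z_k=V(f_1,\dots,f_k)\quad\text{for }1\leq k\leq r. \]
Thus $Z_r=Z$. An \emph{$N$-perturbation} of $Z$ at $x$ is a subscheme of codimension $r$, defined near $x$ by functions $f'_1,\dots,f'_r$ with $f'_i-f_i\in\fm_x^N$. None of these schemes is assumed to be reduced.

\begin{thm}\label{thm-main}
Let $Z\subseteq X$ be an LCI subscheme of pure codimension $r$, let $x$ be a singular point of $Z$, and put $\alpha=\ta_x(Z)$. Then
\begin{equation}\label{eq-main}
\alpha\leq\min_{1\leq k\leq r}\big\{\Sp_{\min}(Z_k,x)+k-1\big\},
\end{equation}
and the following are equivalent:
\begin{enumerate}
\item Equality holds in \eqref{eq-main}.
\item We have $\alpha=\Sp_{\min}(Z_k,x)+k-1$ for $k=\min\{r,\lceil\alpha\rceil\}$.
\item There is an $N$ such that $\ta_x(Z')=\alpha$ for every $N$-perturbation $Z'$ of $Z$ at $x$.
\item For every $N$, there is an $N$-perturbation $Z'$ which has an isolated singularity at $x$ and satisfies $\ta_x(Z')=\alpha$.
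\end{enumerate}
These conditions hold if $\ta_y(Z)>\alpha$ for all $y\neq x$ near $x$. In particular, they hold at every isolated singular point.
\end{thm}

If $\alpha>r-1$, then condition (2) is equality in \eqref{eq-Dirks}. So the equality of Dirks holds exactly when the minimal exponent is finitely determined.

The theorem rests on a formula for the first coefficient of the spectrum which can be nonzero. For a closed subscheme $C$ of a projective space, let $\HF_C(p)$ be the dimension of the degree $p$ part of its homogeneous coordinate ring. It is zero if $C=\emptyset$ or $p<0$, and positive otherwise. Below, $\PP^{r-1}$ parametrizes the linear combinations of $f_1,\dots,f_r$, and $\PP^{k-1}\subseteq\PP^{r-1}$ those of $f_1,\dots,f_k$.

\begin{thm}\label{thm-coeff}
In the setting of Theorem \ref{thm-main}, there is a reduced closed subscheme $C\subseteq\PP^{r-1}$ such that, for $1\leq k\leq r$,
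\[ t^{k-1}\Sp(Z_k,x)=\HF_{C\cap\PP^{k-1}}\big(\lceil\alpha\rceil-k\big)\,t^\alpha+(\text{terms of degree}>\alpha). \]
Moreover, for $N\gg0$, the spectrum at $x$ of every $N$-perturbation of $Z$ agrees with $\Sp(Z,x)$ in all degrees $\leq\alpha-r+1$.
\end{thm}

The scheme $C$ is defined in Section \ref{sect-coeff} using the vanishing cycles of $g=\sum y_if_i$. For an isolated singularity, it is the set of $[y]\in\PP^{r-1}$ with $\ta_{(x,y)}(g)=\alpha$.

Finally, the minimal exponent can be read off from spectra even when the conditions of Theorem \ref{thm-main} fail. For an irreducible closed subset $S\subseteq Z$, the spectrum is constant on a dense open subset of $S$ by \cite[Thm.~2]{DMS}. We write $\Sp_{\min}(Z,S)$ for its least exponent there.

\begin{thm}\label{thm-strata}
In the setting of Theorem \ref{thm-main}, we have
\[ \ta_x(Z)=\min_{k,S}\big\{\Sp_{\min}(Z_k,S)-\dim S+k-1\big\}, \]
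where $1\leq k\leq r$ and $S$ runs over the irreducible closed subsets of $Z_k$ containing $x$. The minimum is attained when $k=\min\{r,\lceil\alpha\rceil\}$ and $S$ is any irreducible component through $x$ of $\{y\in Z_k\mid\ta_y(Z_k)\leq\alpha\}$.
\end{thm}

\begin{rmk}
The schemes $Z_k$ cannot be omitted. By \cite[Thm.~4.4, Ex.~4.6]{DMS}, the subschemes $V(x_1^6,x_2^{10})$ and $V(x_1^2,x_2^{30})$ of $\A^2$ have the same spectrum. Their minimal exponents are $4/15$ and $8/15$.

The sufficient condition at the end of Theorem \ref{thm-main} is not necessary. The hypersurface $x_1x_2x_3=0$ has minimal exponent $1$ along its whole singular locus, and its spectrum at the origin is $t-2t^2$. By contrast, $x_1^2+x_2^2x_3$ has minimal exponent $1$ and spectrum $t^{3/2}$, and adding $x_3^N$ raises the minimal exponent to $1+\frac1{2N}$.

In \cite[Rmk.~1.2]{Dir} it is asked whether the two sides of \eqref{eq-Dirks} always differ by an integer. The difference can be any positive rational number $a/b$. Indeed, the Milnor fiber of $x^{2b}y^b$ consists of $b$ cyclically permuted copies of $\CC^*$, so this function has $\Sp_{\min}=1/b$, while $\ta=1/(2b)$. By the Thom-Sebastiani theorems \cite{DL,Sai94}, the difference for $\sum_{i=1}^{2a}x_i^{2b}y_i^b$ is $a/b$.
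\end{rmk}

Our results have antecedents in the range governed by multiplier ideals. Spectral numbers in $(0,1]$ were related to these ideals by Budur \cite{Bud} for hypersurfaces, and in \cite[Thm.~1]{DMS} in general. The latter result already uses transversal slices as we do for Theorem \ref{thm-strata}. A log canonical threshold computed by a divisor centered at $x$ is finitely determined, by Koll\'ar \cite{Kol} and de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}. In our setting, the condition $C\neq\emptyset$ takes the place of such a divisor. The use of the lowest Hodge piece of the vanishing cycles as a substitute for log canonical centers is due to Schnell and Yang \cite{SY}.

\medskip
\noindent{\bf Outline of Paper.} Section \ref{sect-background} collects the facts we need about Hodge modules, the microlocal $V$-filtration and the spectrum.

In Section \ref{sect-perturb}, we attach to a function $g$ and a smooth subvariety $W$ a closed subset $C^\alpha_W(g)\subseteq W$. We prove that it does not change when $g$ is perturbed to high order along $W$. The main idea is to transport functional equations from $g$ to its universal perturbation.

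In Section \ref{sect-coeff}, we apply this to $g=\sum y_if_i$ and prove Theorem \ref{thm-coeff}. Here we use the module $\cQ$ of \cite{Dir}. Theorems \ref{thm-main} and \ref{thm-strata} are proved in Section \ref{sect-minexp}.

\section{Background}\label{sect-background}

\subsection{Mixed Hodge modules}
All varieties are complex algebraic and all $\cD$-modules are left modules. By a \emph{Hodge module} we mean a filtered $\cD$-module $(\cM,F)$ which, up to a shift of $F$, underlies a mixed Hodge module \cite{Sai88,Sai90} or is an eigenspace of a finite order automorphism of one. The functors $i_*,i^*,i^!$ are those of mixed Hodge modules, and they act on filtrations as they do for right modules. In particular, direct image by a closed embedding does not change the index of the lowest nonzero piece of $F$. We use freely that morphisms of mixed Hodge modules are strict for $F$.

Let $i\colon W\to Y$ be a closed embedding of smooth varieties. Its ideal $I$ is locally generated by coordinates $x_1,\dots,x_c$, and we put $\eta=\sum\de_{x_j}x_j$. The Kashiwara-Malgrange filtration $V_W$ is indexed so that $\eta-\chi$ is nilpotent on $\Gr^\chi=\Gr^\chi_{V_W}\cM$. The ring $V^0_W\cD_Y$ is generated by functions and by vector fields tangent to $W$. A section $m$ lies in $V_W^{>0}\cM$ if and only if, locally,
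\begin{equation}\label{eq-Vpositive}
b(\eta)m\in\sum_jV^0_W\cD_Y\cdot x_jm
\end{equation}
for a polynomial $b$ whose roots are positive rational numbers. Submodules carry the induced filtration, and $V_W^{>0}\cM=0$ if $\cM$ is supported on $W$. Every Hodge module $\cM$ has the following properties.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} (\cite[Thms.~1.1, 1.2]{CD}, \cite{CDS}) Consider the Koszul complexes
\begin{align*}
K^\chi_j&=\big[F_j\Gr^\chi\xrightarrow{x}\cdots\xrightarrow{x}(F_j\Gr^{\chi+c-1})^{\oplus c}\xrightarrow{x}F_j\Gr^{\chi+c}\big],\\
L^\chi_j&=\big[F_{j-c}\Gr^{\chi+c}\xrightarrow{\de_x}\cdots\xrightarrow{\de_x}(F_{j-1}\Gr^{\chi+1})^{\oplus c}\xrightarrow{\de_x}F_j\Gr^{\chi}\big],
\end{align*}
placed in degrees $[0,c]$ and $[-c,0]$. Then $K^\chi_j$ is acyclic for $\chi>0$ and $L^\chi_j$ is acyclic for $\chi<0$. Moreover, $\cH^kK^0_j\cong F_j\cH^ki^!\cM$ and $\cH^kL^0_j\cong F_j\cH^ki^*\cM$.

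\item\label{H2} (\cite[Sects.~3.1, 3.2]{Sai88}) If $c=1$, then $x_1$ is injective on $V_W^{>0}\cM$, and $V_W^{>0}\cM\to V_W^{>0}(\cM[1/x_1])$ is an isomorphism. A section of $V_W^{>0}\cM$ lies in $F_j\cM$ as soon as it does so on $Y\setminus W$.
\end{enumerate}

We write $\cM_W=i_*\cH^0i^*\cM$. This is the largest quotient of $\cM$ supported on $W$, and it carries the quotient filtration. If a coherent $\cO_Y$-submodule $\cM_0$ generates $\cM$, then $\cM_W=\cM/\cD_YI^k\cM_0$ for $k\gg0$, because $\cM$ has finite length. So a $\cD$-linear map from a stalk of $\cM$ to an $I$-power torsion module factors through the stalk of $\cM_W$.

Part (2) of the next lemma is \cite[Prop.~2.1]{DMS}, and the other parts follow by the same method.

\begin{lem}\label{lem-lowest}
Let $\cM$ be a Hodge module on $Y$ with $F_{-1}\cM=0$.
\begin{enumerate}
\item The annihilator in $\cO_Y$ of any section of $F_0\cM$ is a radical ideal.
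\item We have $F_{-1}\cH^0i^*\cM=0$, and $F_0\cH^ki^*\cM=0$ for $k\neq0$.
\item A section of $F_0\cM$ which maps to zero in $\cM_W$ lies in $V_W^{>0}\cM$.
\end{enumerate}
\end{lem}

\begin{proof}
The complex $L^\chi_0$ is reduced to its term $F_0\Gr^\chi$ in degree $0$, and $L^\chi_{-1}=0$. By \ref{H1}, this gives (2), as well as $F_0\cM\subseteq V_W^0\cM$ and $F_0\Gr^0\cong F_0\cH^0i^*\cM$. The kernel $\cK$ of $\cM\to\cM_W$ has no nonzero quotient supported on $W$, so $\cH^0i^*\cK=0$. Applying the above to $\cK$ gives $F_0\cK\subseteq V_W^{>0}\cK$, which is (3).

For (1), suppose that $a^2m=0$ with $a\in\cO_Y$ and $m\in F_0\cM$. Push forward along the graph of $a$, with new coordinate $z$, and use the $V$-filtration along $z=0$. Then $m\otimes1\in V^0$, so $am\otimes1=z(m\otimes1)$ lies in $V^1$. This section is killed by $z$, hence it is zero by \ref{H2}.
\end{proof}

\subsection{The microlocal $V$-filtration}
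We follow \cite{Sai94} and \cite[Sect.~2]{CDMO}. Let $g$ be a nonzero function on a smooth irreducible variety $Y$. With $\zeta$ the graph coordinate, put $\tau=-\de_\zeta$ and $s=-\de_\zeta\zeta$. Saito's module $\tB_g=\cO_Y[\tau^{\pm1}]\delta_g$ is a module over $\cR=\cD_Y\langle s,\tau^{\pm1}\rangle$. Here $s$ and $\tau$ commute with $\cD_Y$, we have $s\tau=\tau(s+1)$, and
\begin{equation}\label{eq-relations}
s\delta_g=\tau g\,\delta_g,\qquad\xi\delta_g=\tau\xi(g)\delta_g\quad\text{for every vector field }\xi.
\end{equation}
It is useful to think of $\delta_g$ as $e^{\tau g}$ and of $s$ as $\tau\de_\tau$. Put $V^1\cR=\tau^{-1}\cD_Y\langle s,\tau^{-1}\rangle$ and $F_j\tB_g=\bigoplus_{k\leq j}\cO_Y\tau^k\delta_g$.

The microlocal $V$-filtration is a discrete filtration of $\tB_g$ by $\cD_Y[s]$-modules, with $\tau V^\gamma=V^{\gamma-1}$. We write $\Phi^\gamma_g=\Gr^\gamma_V\tB_g$. It has the following properties.

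\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} The operator $s+\gamma$ is nilpotent on $\Phi^\gamma_g$. With the induced filtration $F$, this is a Hodge module, namely a monodromy eigenspace of the vanishing cycles of $g$. It is supported on the singular locus of $g=0$.

\item\label{V2} A local section $m$ lies in $V^\gamma\tB_g$ if and only if $b(s)m\in V^1\cR\cdot m$ for a polynomial $b$ whose roots are rational and $\leq-\gamma$.

\item\label{V3} Let $\pi\colon Y'\to Y$ be a smooth morphism, or the inclusion of a smooth subvariety transversal to a Whitney stratification of $g^{-1}(0)$. Then $V^\gamma\tB_{g\circ\pi}$ and $\Phi^\gamma_{g\circ\pi}$ are the $\cO$-module pullbacks of $V^\gamma\tB_g$ and $\Phi^\gamma_g$. For the transversal case, see \cite[Thm.~1.1]{DMST}.
\end{enumerate}

The minimal exponent $\ta_w(g)$ is the supremum of those $\gamma$ with $\delta_g\in V^\gamma\tB_g$ near $w$. It is finite exactly at the singular points of $g=0$, and it takes finitely many values. On the open set where it is at least $\alpha$, we have $F_{-1}\tB_g\subseteq V^{\alpha+1}\tB_g$, and therefore
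\begin{equation}\label{eq-lowestPhi}
F_{-1}\Phi^\alpha_g=0,\qquad F_0\Phi^\alpha_g=\cO_Y[\delta_g],\qquad\Supp\,[\delta_g]=\{w\mid\ta_w(g)=\alpha\}.
\end{equation}

\subsection{Properties of minimal exponents}
Let $Z=V(f_1,\dots,f_r)\subseteq X$ have pure codimension $r$, and let $g=\sum y_if_i$ on $X\times\A^r_y$. By \cite[Thm.~1.1]{CDMO} and the properness of $\PP^{r-1}$,
\begin{equation}\label{eq-minexp}
\ta_x(Z)=\min_{y\neq0}\ta_{(x,y)}(g).
\end{equation}
We will use the following facts.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} (\cite[Thm.~1.2]{CDMO}) The minimal exponent does not increase under restriction to a smooth subvariety which preserves the codimension. It is lower semicontinuous in families. It is preserved by restriction to a general fiber of a smooth morphism.

\item\label{M2} (\cite[Sect.~6]{MP}) If $g_1$, $g_2$ and $g_1+g_2$ are nonzero and vanish at $w$, then $\ta_w(g_1+g_2)\leq\ta_w(g_1)+\ta_w(g_2)$. Also, $\ta_0(v_1^k+\dots+v_e^k)=e/k$ for $k\geq2$.

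\item\label{M3} (\cite[Sect.~1, Rmk.~4.2]{CDMO}) We have $\lct_x(X,Z)=\min\{\ta_x(Z),r\}$. Near $x$, the scheme $Z$ is reduced if $\ta_x(Z)\geq r$, and it has rational singularities if $\ta_x(Z)>r$.
\end{enumerate}

\subsection{Specialization and spectrum}\label{subsect-spectrum}
Let $\cB_f=\bigoplus_\mu\cO_X\de_t^\mu\delta_f$ be the direct image of $\cO_X$ under the graph embedding of $f_1,\dots,f_r$. We normalize its Hodge filtration by $F_j\cB_f=\bigoplus_{|\mu|\leq j}\cO_X\de_t^\mu\delta_f$. The specialization $\bigoplus_\chi\Gr_V^\chi\cB_f$ is a monodromic Hodge module on $X\times\A^r_z$, where $z_i$ acts as $t_i$. Let $\cL$ be its submodule of sections killed by a power of $(\de_{z_1},\dots,\de_{z_r})$. It lies in degrees $\chi\in\Z_{\geq r}$. The quotient $\cQ=\bigoplus_\chi\cQ^\chi$ by $\cL$ is the Hodge module introduced in \cite[Sect.~3]{Dir}.

Let $i_x\colon\{x\}\times\A^r_z\to X\times\A^r_z$ be the inclusion. By the definition of the spectrum and \cite[Rmk.~2.5, Lem.~4.1]{Dir},
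\begin{equation}\label{eq-spectrum}
\overline m_{\beta,x}=\sum_k(-1)^k\rk\,\Gr^F_{\lceil\beta\rceil-1}\cH^ki_x^*\cQ^{\beta+\Z},
\end{equation}
where $\rk$ is the generic rank on $\A^r_z$. For $\beta\notin\Z$ the module $\cL$ plays no role, and this is just the definition. For $\beta\in\Z$, we will only use the formula when $Z$ is reduced.

Next, $\tB_g$ is the direct sum of the subspaces $\tB_g^{(k)}=\bigoplus_\mu\cO_Xy^\mu\tau^{|\mu|-k}\delta_g$, on which $\sum y_i\de_{y_i}-s$ acts by $k$. Both $F$ and $V$ respect this grading. By \cite[Thm.~3.3]{CDMO} and \cite[Lem.~3.3]{Dir}, the map $y^\mu\tau^j\delta_g\mapsto(-\de_t)^\mu\delta_f$ induces isomorphisms
\begin{equation}\label{eq-Fourier}
F_j(\Phi^\gamma_g)^{(k)}\cong F_{j+k}\Gr_V^{\gamma-k}\cB_f.
\end{equation}
This map is $\cD_X$-linear and carries $y_i,\de_{y_i}$ to $-\de_{z_i},z_i$. Thus $\cL$ corresponds to the sections supported on the zero section $\iota\colon X\to X\times\A^r_y$.

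Let $\cP^\gamma$ be the quotient of $\Phi^\gamma_g$ by the submodule of such sections. It is a monodromic Hodge module, and
\begin{equation}\label{eq-P}
F_j(\cP^\gamma)^{(k)}\cong F_{j+k}\cQ^{\gamma-k},\qquad\iota^!\cP^\gamma=0.
\end{equation}
The vanishing holds because, $Z$ being LCI, the complex $\iota^!\Phi^\gamma_g$ is concentrated in degree $0$ \cite[Rmk.~3.1]{Dir}.

\section{Perturbations of a Hypersurface}\label{sect-perturb}

In this section, $Y$ is a smooth irreducible variety, $W\subseteq Y$ is a smooth closed subvariety of codimension $c$ with ideal $I$, and $g$ is a nonzero function vanishing on $W$. We write $\alpha_w=\ta_w(g)$, and we fix $\alpha\in\Q_{>0}$ with $\alpha_w\geq\alpha$ for all $w\in W$.

The class $[\delta_g]\in\Phi^\alpha_g$ is then defined near $W$. Let $\overline\delta_g$ be its image in $(\Phi^\alpha_g)_W$, and set
\[ C^\alpha_W(g)=\Supp\,\overline\delta_g\subseteq W, \]
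with the reduced structure.

\begin{lem}\label{lem-C}
The annihilator of $\overline\delta_g$ in $\cO_Y$ is the ideal of $C^\alpha_W(g)$. We have $C^\alpha_W(g)\subseteq\{w\in W\mid\alpha_w=\alpha\}$, with equality if $\ta_y(g)>\alpha$ for all $y\notin W$ in a neighborhood of $W$.
\end{lem}

\begin{proof}
The first claim and the inclusion follow from \eqref{eq-lowestPhi} and Lemma \ref{lem-lowest}(1). Under the last hypothesis, $\cD_Y[\delta_g]$ is supported on $W$, so it meets $V_W^{>0}\Phi^\alpha_g$ trivially. By Lemma \ref{lem-lowest}(3), the section $[\delta_g]$ then vanishes wherever $\overline\delta_g$ does.
\end{proof}

The goal of this section is the following.

\begin{thm}\label{thm-stable}
There is an $N$ such that, for every section $h$ of $I^{N+1}$ on a neighborhood of $W$, we have $\ta_w(g+h)\geq\alpha$ for all $w\in W$, and
\[ C^\alpha_W(g+h)=C^\alpha_W(g). \]
\end{thm}

If $\alpha_w=\infty$ and $h\in I^2$, then $g+h=0$ is smooth at $w$. So only the points with $\alpha_w<\infty$ need to be considered.

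\subsection{An extension lemma}
The next lemma plays the role which inversion of adjunction along a log canonical center \cite{Hac} plays in birational geometry.

\begin{lem}\label{lem-extension}
Let $G$ and $q$ be nonzero functions on a smooth irreducible variety $\Omega$, and suppose that $\ta_y(G)\geq\nu$ whenever $q(y)\neq0$. Let $\varepsilon$ be the section of $\Phi^\nu_G[1/q]$ given by $[\delta_G]$ on $\{q\neq0\}$. Let $o$ be a point of $\{q=0\}$ in the closure of
\[ S=\{y\in\Omega\mid q(y)\neq0,\ \ta_y(G)=\nu\}. \]
Suppose that $b(\sigma)\,\varepsilon q^\sigma\in\cD_\Omega[\sigma]\cdot\varepsilon q^{\sigma+1}$, where $\sigma$ is a variable and all roots of $b$ are negative rational numbers. Then $\ta_o(G)\geq\nu$, and $b$ has a root which is $\geq-1$.
\end{lem}

\begin{proof}
Let $\cM$ be the direct image of $\Phi^\nu_G$ under the graph embedding of $q$, with new coordinate $z$. The functional equation says that $\varepsilon\otimes1$ lies in $V^{>0}(\cM[1/z])$. Away from $z=0$, this section lies in $F_0$. By \ref{H2}, it comes from a section of $F_0\cM=\bigoplus_jF_{-j}\Phi^\nu_G\otimes\de_z^j$. Taking the component with $j=0$, we see that $\varepsilon$ comes from a section of $F_0\Phi^\nu_G$. Near $o$, lift this section to
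\[ a\delta_G+\sum_{j\geq1}a_j\tau^{-j}\delta_G\in V^\nu\tB_G,\qquad a,a_j\in\cO_\Omega. \]
On $\{q\neq0\}$ we get $a[\delta_G]=[\delta_G]$ by \eqref{eq-lowestPhi}. Hence $a=1$ on $S$, and so $a(o)=1$.

Suppose that $\gamma=\ta_o(G)<\nu$. Near $o$, the terms with $j\geq1$ lie in $V^{\gamma+1}$, so $a\delta_G\in V^{>\gamma}$. As $a$ is a unit at $o$, this contradicts the definition of $\gamma$.

If all roots of $b$ were $<-1$, then $q^{-1}\varepsilon$ would also satisfy a functional equation with negative roots. The same argument would give a function $a$, regular at $o$, with $aq=1$ on $S$. This is impossible, because $q(o)=0$.
\end{proof}

\subsection{The universal perturbation}
Put $\cR_d=\sum_{i,j\geq0}s^i\tau^{-j}F_d\cD_Y$, where $F_d\cD_Y$ consists of the operators of order $\leq d$. Let $w\in W$ satisfy $\alpha_w<\infty$. By \ref{V2}, for some $d$ there is an equation near $w$
\begin{equation}\label{eq-first}
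b_0(s)\delta_g\in\tau^{-1}\cR_d\,\delta_g,\qquad\text{with all roots of }b_0\text{ rational and}\leq-\alpha_w.
\end{equation}

Suppose in addition that $\alpha_w=\alpha$ and $w\notin C^\alpha_W(g)$. By Lemma \ref{lem-lowest}(3), the class $[\delta_g]$ lies in $V_W^{>0}\Phi^\alpha_g$ near $w$. By \eqref{eq-Vpositive}, there are a polynomial $b_1$ with $b_1(0)\neq0$ and operators $Q_j\in V^0_W\cD_Y$ such that $(b_1(\eta)-\sum Q_jx_j)\delta_g\in V^{>\alpha}\tB_g$. Applying \ref{V2} to this element and increasing $d$, we obtain near $w$
\begin{equation}\label{eq-second}
b_2(s)\Big(b_1(\eta)-\sum_jQ_jx_j\Big)\delta_g\in\tau^{-1}\cR_d\,\delta_g,\qquad\text{with }b_2(-\alpha)\,b_1(0)\neq0.
\end{equation}

These equations hold on Zariski open sets. Since $\alpha_w$ takes finitely many values and every subset of $W$ is quasi-compact, finitely many of them serve for all $w$. We may therefore take $d$ independent of $w$. Fix an integer
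\[ N>\max\{d,\,c,\,c/\alpha\}, \]
a section $h$ of $I^{N+1}$, and put $g'=g+h$. A nonzero element of $I^N$ has log canonical threshold at most $c/N<\min\{1,\alpha\}$ at each point of $W$. Hence $g\notin I^N$, and $g'\neq0$.

Now fix $w\in W$ with $\alpha_w<\infty$ and coordinates $x_1,\dots,x_c$ generating $I$ near $w$. If \eqref{eq-second} applies at $w$, we take the coordinates used there. Let $h_1,\dots,h_M$ be the monomials of degree $N$ in $x_1,\dots,x_c$. On $Y\times\A^M_u$, put
\[ H=\sum_{i=1}^Mu_ih_i,\qquad\nu=\ta_{(w,0)}(g+H),\qquad\kappa=\nu-\alpha_w. \]
Restricting to $u=0$ gives $\kappa\geq0$. By \ref{M2} and \ref{M3}, we have $\kappa\leq\ta_{(w,0)}(H)\leq c/N<1$.

\begin{prop}\label{prop-universal}
With this notation, the following hold.
\begin{enumerate}
\item Let $q\in\CC[v_1,\dots,v_e]$ be nonzero, with $q(0)=0$ and $\lct(q)>\kappa$. Then $\ta_o(g'+qH)\geq\nu$ at the point $o=(w,0,0)$ of $Y\times\A^M_u\times\A^e_v$.
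\item We have $\ta_w(g')\geq\alpha_w$.
\item If $\alpha_w=\alpha$ and $w\notin C^\alpha_W(g)$, then $\kappa>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $G=g+H$ and $\theta=\sum u_i\de_{u_i}$. In the first three steps we work with germs at $w$ and at $(w,0)$. Since $\de G/\de u_i=h_i$, the section $[\delta_G]\in\Phi^\nu_G$ is supported on $W\times\A^M$. By Lemma \ref{lem-lowest}(1),
\begin{equation}\label{eq-Ikills}
I\cdot[\delta_G]=0.
\end{equation}

\emph{Step 1: transport of the functional equations.} Let $E\colon\tB_g\to\tB_G$ be the $\cO_Y[\tau^{\pm1}]$-linear map with $E(\delta_g)=\delta_G$; formally, it is multiplication by $e^{\tau H}$. From \eqref{eq-relations}, for $m\in\tB_g$ and a vector field $\xi$ on $Y$ we get
\[ \tau h_iE(m)=\de_{u_i}E(m),\qquad E(sm)=(s-\theta)E(m),\qquad E(\xi m)=\big(\xi-\tau\xi(H)\big)E(m). \]
If $\xi$ is tangent to $W$, write $\xi(h_i)=\sum_jc_{ij}h_j$. Then $E(\xi m)=(\xi-\sum c_{ij}u_i\de_{u_j})E(m)$. In particular, $E(\eta m)=(\eta-N\theta)E(m)$. It follows that $\cK=E^{-1}(V^{>\nu}\tB_G)$ is stable under $s$, $\tau^{-1}$ and $V^0_W\cD_Y$. By \eqref{eq-Ikills}, it contains $I\delta_g$.

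We claim that $\tau^{-1}\cR_d\,\delta_g\subseteq\cK$. It is enough to treat $\tau^{-1}P\delta_g$ for $P\in F_d\cD_Y$. We have
\[ E(\tau^{-1}P\delta_g)=\sum_{j=0}^d\frac{\tau^{j-1}}{j!}\,({\rm ad}\,H)^j(P)\,\delta_G. \]
The term with $j=0$ lies in $V^{\nu+1}$. For $j\geq1$, the operator $({\rm ad}\,H)^j(P)$ lies in $\cD\cdot I^{Nj-d}$, by the Leibniz rule. As $N>d$, we have
\[ \tau^{j-1}I^{Nj-d}\delta_G\subseteq I\cdot\tau^{j-1}I^{N(j-1)}\delta_G=\sum_{|\mu|=j-1}\de_u^\mu\,I\,\delta_G\subseteq V^{>\nu}\tB_G. \]
This proves the claim.

\emph{Step 2: the eigenvalues of $\theta$.} Applying $E$ to \eqref{eq-first} gives $b_0(s-\theta)[\delta_G]=0$. As $s+\nu$ is nilpotent and commutes with $\theta$, the space $\CC[s,\theta]\cdot[\delta_G]$ is finite-dimensional. Let $\beta$ be the minimal polynomial of $\theta$ on this space. Each root $\vartheta$ of $\beta$ satisfies $b_0(-\nu-\vartheta)=0$, so it is rational and
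\begin{equation}\label{eq-eigen}
\vartheta\geq-\kappa.
\end{equation}
Under the hypotheses of (3), we can also apply $E$ to \eqref{eq-second}. The operator $\eta$ commutes with $\theta$ and kills $[\delta_G]$ by \eqref{eq-Ikills}. We get $b_2(s-\theta)b_1(-N\theta)[\delta_G]=0$, so each root also satisfies
\begin{equation}\label{eq-eigen2}
b_2(-\nu-\vartheta)\,b_1(-N\vartheta)=0.
\end{equation}

\emph{Step 3: passage to $g'$.} Write $h=\sum a_ih_i$ with $a_i\in I$. The substitution $u_i\mapsto u_i+a_i$ fixes $(w,0)$ and transforms $G$ into $G'=g'+H$. So $\ta_{(w,0)}(G')=\nu$ and $I[\delta_{G'}]=0$. The substitution transforms $\theta$ into $\theta+\sum a_i\de_{u_i}$. The $a_i$ commute with all $u_j$ and $\de_{u_j}$, and they kill $[\delta_{G'}]$. Hence $\beta(\theta)[\delta_{G'}]=0$.

\emph{Step 4: rescaling.} Let $q$ be as in (1). Choose a neighborhood of $(w,0)$ on which $\ta(G')\geq\nu$ and $\beta(\theta)[\delta_{G'}]=0$. Let $\Omega$ be its preimage under $\pi(y,u,v)=(y,q(v)u)$, and put $G_q=G'\circ\pi=g'+qH$. The map $\pi$ is smooth where $q\neq0$. By \ref{V3}, on this locus $G_q$ has minimal exponent $\geq\nu$, with equality at the points $(w,0,v)$. Moreover, the class $\varepsilon$ of $\delta_{G_q}$ satisfies
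\[ \beta(\theta)\varepsilon=0,\qquad q\,\de_{v_j}\varepsilon=\frac{\de q}{\de v_j}\,\theta\varepsilon. \]
The first identity is pulled back from Step 3, and the second follows from \eqref{eq-relations}.

By the second identity, the map $A(v,\sigma)q^\sigma\mapsto A(v,\sigma+\theta)\varepsilon q^\sigma$, for $A\in\CC[v,1/q,\sigma]$, is $\cD_{\A^e}$-linear. Apply it to the Bernstein-Sato equation $b_q(\sigma)q^\sigma=P(\sigma)q^{\sigma+1}$. This gives
\[ b_q(\sigma+\theta)\,\varepsilon q^\sigma=P(\sigma+\theta)\,\varepsilon q^{\sigma+1}. \]
Let $b(\sigma)=\prod_\vartheta b_q(\sigma+\vartheta)$, the product being over the roots of $\beta$ with multiplicity. This is the resultant of $\beta(\theta)$ and $b_q(\sigma+\theta)$, so it lies in the ideal they generate in $\CC[\sigma,\theta]$. Hence $b(\sigma)\varepsilon q^\sigma\in\cD_\Omega[\sigma]\varepsilon q^{\sigma+1}$. By \eqref{eq-eigen}, the roots of $b$ are at most $-\lct(q)+\kappa<0$. Now Lemma \ref{lem-extension} gives (1).

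For (2), take $q=v_1^k+\dots+v_e^k$ with $\kappa<e/k<1$. Then $\ta_o(qH)\leq e/k$ by \ref{M3}. By (1) and \ref{M2},
\[ \alpha_w+\kappa=\nu\leq\ta_o(g'+qH)\leq\ta_w(g')+e/k. \]
Letting $e/k$ tend to $\kappa$ proves (2).

For (3), suppose that $\kappa=0$, so that $\nu=\alpha$. Since $b_2(-\alpha)b_1(0)\neq0$, equation \eqref{eq-eigen2} excludes $\vartheta=0$. By \eqref{eq-eigen}, every $\vartheta$ is positive. Take $q=v_1$ in Step 4, so that $b_q(\sigma)=\sigma+1$. Then all roots of $b$ are $<-1$, contradicting Lemma \ref{lem-extension}.
\end{proof}

\subsection{Formal solutions}
We now need upper bounds for minimal exponents. Let $G$ be a function on a smooth variety and let $o$ be a point. Consider a module $\cG=\bigoplus_\gamma\cG^\gamma$ over the stalk $\cR_o$, graded by a discrete subgroup of $\Q$. We require that $\cD$ and $s$ have degree $0$, that $\tau$ has degree $-1$, and that $s+\gamma$ is nilpotent on $\cG^\gamma$.

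A \emph{formal solution} for $G$ at $o$ is a series $\phi=\sum_{\gamma\geq\gamma_0}\phi_\gamma$, with $\phi_\gamma\in\cG^\gamma$, such that $s\phi=\tau G\phi$ and $\xi\phi=\tau\xi(G)\phi$ for all vector fields $\xi$. Its \emph{order} is the least $\gamma$ with $\phi_\gamma\neq0$.

\begin{lem}\label{lem-solution}
A formal solution for $G$ at $o$ has order at least $\ta_o(G)$. If $g$ has a formal solution of order $\alpha$ at $w\in W$, with values in an $I$-power torsion module, then $w\in C^\alpha_W(g)$.
\end{lem}

\begin{proof}
By \eqref{eq-relations}, sending $\delta_G$ to $\phi$ defines an $\cR_o$-linear map $\rho$ from the stalk of $\tB_G$ to the module of series. Suppose that $b(s)m\in V^1\cR\cdot m$ and that $\rho(m)$ has order $\gamma$. Since $V^1\cR$ raises orders, $b(s)$ kills the leading term of $\rho(m)$, and so $b(-\gamma)=0$. By \ref{V2}, it follows that $\rho$ maps $V^\gamma\tB_G$ to series of order $\geq\gamma$. This proves the first claim.

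In the situation of the second claim, $\rho$ induces a $\cD$-linear map from the stalk of $\Phi^\alpha_g$ to $\cG^\alpha$, sending $[\delta_g]$ to $\phi_\alpha\neq0$. This map factors through $(\Phi^\alpha_g)_W$.
\end{proof}

Each quotient $V^\gamma\tB_g/V^{\gamma'}\tB_g$ is the direct sum of its generalized eigenspaces for $s$. In the limit, this gives an $\cR$-linear map $\tB_g\to\prod_\gamma\Phi^\gamma_g$. We compose it with the projections onto the modules $(\Phi^\gamma_g)_W$, on which $s$ and $\tau^{\pm1}$ still act because they are $\cD_Y$-linear. The image $\phi$ of $\delta_g$ is a formal solution at every point of $W$, which we call the \emph{canonical solution}. It satisfies $\phi_\gamma=0$ for $\gamma<\alpha$ and $\phi_\alpha=\overline\delta_g$.

\begin{lem}\label{lem-growth}
There is $\varrho>0$ such that, at every point of $W$ and for every $j\geq0$, all elements of $I^j\phi$ have order at least $\alpha+\varrho j$.
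\end{lem}

\begin{proof}
We may work on one of finitely many open sets on which an equation \eqref{eq-first} holds. Let $n(\gamma)$ be the least $j\geq0$ such that $I^j\phi_{\gamma'}=0$ for all $\gamma'\leq\gamma$. It is finite, and $n(\alpha)\leq1$ by Lemma \ref{lem-C}.

The degree $\gamma$ part of \eqref{eq-first} shows that $b_0(s)\phi_\gamma$ is killed by $I^{n(\gamma-1)+d}$. Let $\gamma_1$ be the largest root of $b_0(-s)$. For $\gamma>\gamma_1$, the operator $b_0(s)$ is an $\cO_Y$-linear automorphism of $(\Phi^\gamma_g)_W$. Hence $n(\gamma)\leq\max\{n(\gamma_1),\,n(\gamma-1)+d\}$, and $n(\gamma)$ grows at most linearly. As the grading is discrete, there is $\varrho>0$ with $n(\gamma)\leq1+(\gamma-\alpha)/\varrho$ for all $\gamma\geq\alpha$. If $I^j\phi_\gamma\neq0$, then $j\leq n(\gamma)-1$, and so $\gamma\geq\alpha+\varrho j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stable}]
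Choose $N>\max\{d,c,c/\alpha,1/\varrho\}$, and let $g'=g+h$ with $h\in I^{N+1}$. By Proposition \ref{prop-universal}(2), we have $\ta_w(g')\geq\alpha_w\geq\alpha$ for all $w\in W$. So $C^\alpha_W(g')$ is defined, and Lemmas \ref{lem-solution} and \ref{lem-growth} also apply to $g'$.

Let $w\in C^\alpha_W(g)$, and consider $\sum_{j\geq0}\frac1{j!}\tau^jh^j\phi$. The $j$th term has order at least $\alpha+(\varrho N-1)j$, so the sum converges and has leading term $\overline\delta_g$. It is a formal solution for $g'$ at $w$ of order $\alpha$. By Lemma \ref{lem-solution}, we get $w\in C^\alpha_W(g')$.

Conversely, suppose that $w\in C^\alpha_W(g')$ and $w\notin C^\alpha_W(g)$. Then $\ta_w(g')=\alpha$, and hence $\alpha_w=\alpha$. By Proposition \ref{prop-universal}(3), we have $0<\kappa<1$. Let $\phi'$ be the canonical solution for $g'$ at $w$, which has order $\alpha$. Let $\varrho'$ be the constant which Lemma \ref{lem-growth} gives for $g'$. For $e\gg0$, we can choose integers $k,\ell$ with
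\[ \frac e\ell<\kappa<\frac ek<1\qquad\text{and}\qquad\varrho'+\frac k\ell>1. \]
Put $q=\sum_{i=1}^ev_i^k$ and $q'=\lambda\sum_{i=1}^ev_i^\ell$, with $\lambda\in\CC^*$ general. Proposition \ref{prop-universal}(1) and semicontinuity in $\lambda$ give
\begin{equation}\label{eq-contra}
\ta_o(g'+q'+qH)\geq\alpha+\kappa.
\end{equation}
We will construct a formal solution of smaller order.

Let $\psi$ be the canonical solution for $q'$ with respect to the origin of $\A^e$. As $q'$ has an isolated singularity, $\psi$ has order $e/\ell$. Euler's identity gives
\[ \sum_i\de_{v_i}v_i\cdot v^\mu\psi_\gamma=(e+|\mu|+\ell s)\,v^\mu\psi_\gamma. \]
If $|\mu|$ is maximal with $v^\mu\psi_\gamma\neq0$, then the left side vanishes, and so $\gamma=(e+|\mu|)/\ell$. It follows that $v^\mu\psi$ has order at least $(e+|\mu|)/\ell$ for every $\mu$.

Form the external product of $\cO_{\A^M}$ with the graded modules in which $\phi'$ and $\psi$ take their values. Here the latter two are tensored over $\CC[\tau^{\pm1}]$, and $s$ acts by the Leibniz rule. In the stalk at $o$, consider
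\[ \sum_{j\geq0}\frac{\tau^j}{j!}\,(H^j\phi')\otimes(q^j\psi). \]
The $j$th term has order at least $\alpha+e/\ell+j(\varrho'+k/\ell-1)$. So the sum converges, and its leading term is $\phi'_\alpha\otimes\psi_{e/\ell}\neq0$. It is a formal solution for $g'+q'+qH$ at $o$, of order $\alpha+e/\ell<\alpha+\kappa$. By Lemma \ref{lem-solution}, this contradicts \eqref{eq-contra}.
\end{proof}

\section{Results on Spectrum}\label{sect-coeff}

We return to a subscheme $Z=V(f_1,\dots,f_r)\subseteq X$ of pure codimension $r$ and a point $x\in Z$. We apply Section \ref{sect-perturb} to
\[ Y=X\times(\A^r_y\setminus\{0\}),\qquad W=\{x\}\times(\A^r_y\setminus\{0\}),\qquad g=\sum y_if_i. \]
By \eqref{eq-minexp}, the set $C^\alpha_W(g)$ is defined for every positive rational number $\alpha\leq\ta_x(Z)$. The operator $\sum y_i\de_{y_i}-s$ kills $\overline\delta_g$, so the annihilator of $\overline\delta_g$ is homogeneous in $y$. Thus $C^\alpha_W(g)$ is the punctured cone over a reduced closed subscheme
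\[ C^\alpha_x(Z)\subseteq\PP^{r-1}. \]
By Lemma \ref{lem-C}, this scheme is empty if $\alpha<\ta_x(Z)$. By Theorem \ref{thm-stable}, for $N\gg0$ every $N$-perturbation $Z'$ of $Z$ satisfies
\begin{equation}\label{eq-stableZ}
\ta_x(Z')\geq\alpha\qquad\text{and}\qquad C^\alpha_x(Z')=C^\alpha_x(Z).
\end{equation}

\begin{prop}\label{prop-coeff}
Let $\alpha$ be a rational number with $r-1<\alpha\leq\ta_x(Z)$, and put $p=\lceil\alpha\rceil-r$. Then
\[ \overline m_{\alpha-r+1,x}=\HF_{C^\alpha_x(Z)}(p). \]
\end{prop}

The first two steps of the proof refine the argument for \cite[Thm.~1.1]{Dir}; compare in particular \cite[Lem.~2.6]{Dir}.

\begin{proof}
We shrink $X$ so that it is affine and $\ta(Z)\geq\alpha$. If $\alpha$ is an integer, then $Z$ is reduced by \ref{M3}, so \eqref{eq-spectrum} is available in all cases. Put $\cM=\cQ^{\alpha+\Z}$, $\cP=\cP^\alpha$ and $\chi_0=\alpha-p\in(r-1,r]$.

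\emph{Step 1: the lowest Hodge pieces.} The module $\cP$ has no sections supported on $X\times\{0\}$, so \eqref{eq-lowestPhi} gives $F_{-1}\cP=0$. By \eqref{eq-P}, this means that $F_{k-1}\cM^{\alpha-k}=0$ for all $k$. Hence $F_{p-1}\cM^{\chi_0}=0$, and $F_p\cM^\chi=0$ for $\chi<\chi_0$. By \ref{H1} for the zero section, $F_j\cM^\chi=\sum z_iF_j\cM^{\chi-1}$ when $\chi>r$. We conclude that $F_{p-1}\cM=0$.

Next, $y^\mu\delta_g\in V^\alpha\tB_g$ on all of $X\times\A^r_y$ when $|\mu|=p$. Otherwise it would define a nonzero section of $(\Phi^\gamma_g)^{(p)}$ supported on $X\times\{0\}$, for some $\gamma<\alpha$. By \eqref{eq-Fourier}, this would be a nonzero element of $\cL$ of degree $\gamma-p<r$, which is impossible. These elements generate $F_0\tB_g^{(p)}$ modulo $F_{-1}\tB_g^{(p)}$. So their classes generate $F_0\cP^{(p)}$ over $\cO_X$.

\emph{Step 2: the coefficient as a dimension.} Let $\cN$ be the largest quotient of $\cM$ supported on $\{x\}\times\A^r_z$. By \eqref{eq-spectrum} and Lemma \ref{lem-lowest}(2), the coefficient $\overline m_{\alpha-r+1,x}$ is the rank of the finitely generated graded $\CC[z]$-module $F_p\cN$. This module vanishes in degrees $<\chi_0$. By \ref{H1}, the groups ${\rm Tor}_i^{\CC[z]}(F_p\cN,\CC)$ vanish in degrees $>r$. Thus ${\rm Tor}_0$ is concentrated in degree $\chi_0$. The group ${\rm Tor}_1$ lies in degrees $\geq\chi_0+1>r$, so it is zero. Hence $F_p\cN$ is free, with generators in degree $\chi_0$, and
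\[ \overline m_{\alpha-r+1,x}=\dim F_p\cN^{\chi_0}. \]

Let $\overline W=\{x\}\times\A^r_y$. The modules $\cN$ and $\cP_{\overline W}$ are the largest $\fm_x$-power torsion quotients of $\cM$ and $\cP$, so they correspond under \eqref{eq-P}. This gives
\[ F_p\cN^{\chi_0}\cong F_0(\cP_{\overline W})^{(p)}. \]
The right side is killed by $\fm_x$. By Step 1, it is spanned over $\CC$ by the classes of $y^\mu\delta_g$ with $|\mu|=p$. Its image under restriction to $W$ is therefore $\CC[y]_p\cdot\overline\delta_g$. By Lemma \ref{lem-C}, this image has dimension $\HF_{C^\alpha_x(Z)}(p)$.

\emph{Step 3: restriction to $W$ is injective on $F_0\cP_{\overline W}$.} Let $i\colon\overline W\to X\times\A^r_y$ and $\iota_x\colon\{(x,0)\}\to\overline W$ be the inclusions. For monodromic complexes on a vector bundle, the $!$-restriction to the zero section agrees with the direct image with proper supports to the base \cite[Prop.~3.7.5]{KS}. The latter commutes with restriction to the fiber over $x$. So $\iota^!\cP=0$ implies $\iota_x^!i^*\cP=0$, and the spectral sequence
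\[ E_2^{a,b}=\cH^a\iota_x^!\,\cH^bi^*\cP \]
converges to zero. By Lemma \ref{lem-lowest}(2), we have $F_0\cH^bi^*\cP=0$ for $b\neq0$. By \ref{H1}, it follows that $F_0E_2^{a,b}=0$ for $b\neq0$. As the differentials are strict, $F_0E_2^{0,0}=0$. This says that $F_0\cP_{\overline W}$ has no nonzero section supported at $(x,0)$, as required.
\end{proof}

\begin{lem}\label{lem-general}
Let $\alpha\leq\ta_x(Z)$, and let $Z_k$ be defined by $k$ general linear combinations of the $f_i$, spanning $\PP^{k-1}\subseteq\PP^{r-1}$. Then $\ta_x(Z_k)\geq\alpha$ and $C^\alpha_x(Z_k)=C^\alpha_x(Z)\cap\PP^{k-1}$.
\end{lem}

\begin{proof}
Choose a Whitney stratification of $Y$ such that $W$ and $g^{-1}(0)$ are unions of strata and the vanishing cycles of $g$ are constructible. Let $T\subseteq Y$ be the preimage of $\PP^{k-1}$. The function attached to $Z_k$ is $g|_T$. Since ${\rm GL}_r$ acts transitively on $\A^r\setminus\{0\}$, Kleiman's theorem shows that $T$ is transversal to all strata. By \ref{V3}, we get $\ta_x(Z_k)\geq\alpha$ and $\Phi^\alpha_{g|_T}=\cO_T\otimes\Phi^\alpha_g$, with $[\delta_{g|_T}]=1\otimes[\delta_g]$.

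On complexes constructible for this stratification, the shifted restriction to $T$ is exact for the perverse $t$-structure, and it commutes with restriction to $W$. Hence
\[ (\Phi^\alpha_{g|_T})_{W\cap T}=\cO_T\otimes(\Phi^\alpha_g)_W. \]
This restriction is non-characteristic, so $\cO_T\otimes F_0(\Phi^\alpha_g)_W$ injects into the right side \cite[Lem.~2.25]{Sai90}. As $F_0(\Phi^\alpha_g)_W=\cO_Y\overline\delta_g$, the claim follows from Lemma \ref{lem-C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-coeff}]
Let $\alpha=\ta_x(Z)$ and $C=C^\alpha_x(Z)$. All exponents in $t^{k-1}\Sp(Z_k,x)$ are greater than $k-1$, which settles the case $\alpha\leq k-1$. Otherwise, by Lemma \ref{lem-general} we may apply Proposition \ref{prop-coeff} to $Z_k$ and any rational $\gamma\in(k-1,\alpha]$. If $\gamma<\alpha$, then $C^\gamma_x(Z_k)$ is empty and the coefficient of $t^\gamma$ vanishes. If $\gamma=\alpha$, we get the stated coefficient.

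For the last assertion, apply Proposition \ref{prop-coeff} in the same way to $Z$ and to a perturbation $Z'$, and use \eqref{eq-stableZ}.
\end{proof}

\section{Results on the Minimal Exponent}\label{sect-minexp}

The following lemma brings every LCI into the range covered by Proposition \ref{prop-coeff}. It requires no genericity.

\begin{lem}\label{lem-drop}
Let $Z=V(f_1,\dots,f_r)$ have codimension $r$ and be singular at $x$. Put $\alpha=\ta_x(Z)$, $k=\min\{r,\lceil\alpha\rceil\}$ and $Z_k=V(f_1,\dots,f_k)$. Then $\ta_x(Z_k)\leq\alpha$.
\end{lem}

\begin{proof}
We may assume that $k<r$. Then $\alpha\leq k<r$, so $\alpha=\lct_x(X,Z)$ by \ref{M3}. Suppose that $\ta_x(Z_k)>\alpha$. Since $Z\subseteq Z_k$, we have
\[ \min\{\ta_x(Z_k),k\}=\lct_x(X,Z_k)\leq\alpha. \]
This forces $k=\alpha<\ta_x(Z_k)$. After shrinking $X$, the scheme $Z_k$ has rational singularities. Being Gorenstein, it is canonical.

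By inversion of adjunction for local complete intersections \cite{EM}, the minimal log discrepancy of $(X,k\cdot Z_k)$ along the proper closed subset $Z\subset Z_k$ equals that of $Z_k$, and so it is positive. On the other hand, let $D$ be a divisor over $X$ which computes $\lct_x(X,Z)$. Its center lies in $Z$, and its log discrepancy over $X$ is $k\ord_D(Z)\leq k\ord_D(Z_k)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The inequality \eqref{eq-main} follows from Theorem \ref{thm-coeff}. We show that each of the four conditions is equivalent to $C\neq\emptyset$, where $C=C^\alpha_x(Z)$. The last assertion of the theorem then follows, since its hypothesis implies $C\neq\emptyset$ by Lemma \ref{lem-C} and \eqref{eq-minexp}.

Suppose that $C\neq\emptyset$. By \eqref{eq-stableZ}, every perturbation $Z'$ of high order has $C^\alpha_x(Z')\neq\emptyset$, and hence $\ta_x(Z')=\alpha$. This gives (3).

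Add to each $f_i$ a general linear combination of a set of generators of $\fm_x^N$. By Bertini's theorem, the result is an $N$-perturbation which is smooth away from $x$. So (3) implies (4).

If $Z'$ is as in (4), then $C^\alpha_x(Z')\neq\emptyset$ by Lemma \ref{lem-C}. Taking $N\gg0$ and using \eqref{eq-stableZ}, we get $C\neq\emptyset$. Thus (3), (4) and $C\neq\emptyset$ are equivalent for every LCI.

Clearly (2) implies (1), and (1) implies $C\neq\emptyset$ by Theorem \ref{thm-coeff}. It remains to deduce (2) from (3). Let $k=\min\{r,\lceil\alpha\rceil\}$. By Lemmas \ref{lem-general} and \ref{lem-drop}, we have
\begin{equation}\label{eq-Zk}
\ta_x(Z_k)=\alpha>k-1.
\end{equation}
Let $Z'_k=V(f'_1,\dots,f'_k)$ be an $N$-perturbation of $Z_k$ with $N\gg0$, and put
\[ Z'=V(f'_1,\dots,f'_k,f_{k+1},\dots,f_r). \]
A system of parameters remains one after a perturbation of high order, so $Z'$ has codimension $r$ at $x$. By (3), we have $\ta_x(Z')=\alpha$. Lemma \ref{lem-drop} then gives $\ta_x(Z'_k)\leq\alpha$, and \eqref{eq-stableZ} for $Z_k$ gives the opposite inequality. So $Z_k$ satisfies (3), and hence $C^\alpha_x(Z_k)\neq\emptyset$. Now (2) follows from Proposition \ref{prop-coeff}, applied to $Z_k$.
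\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strata}]
Fix $k$ and an irreducible closed subset $S\subseteq Z_k$ containing $x$. On an open subset of $X$ meeting $S$, choose a smooth morphism to $\A^{\dim S}$ whose restriction to $S$ is \'etale. Let $y$ be a general point of $S$, and let $T$ be the fiber through $y$.

We can choose Whitney stratifications as in \cite[Thm.~2]{DMS} such that a dense open subset of $S$ is a stratum. Then $T$ is a transversal slice to this stratum at $y$. That theorem and \ref{M1} give
\[ \Sp(Z_k,y)=(-t)^{\dim S}\Sp(Z_k\cap T,y),\qquad\ta_{y'}(Z_k\cap T)=\ta_{y'}(Z_k)\quad\text{for }y'\in Z_k\cap T. \]
Using Lemma \ref{lem-general}, semicontinuity, and \eqref{eq-main} for $Z_k\cap T\subseteq T$, we obtain
\[ \alpha\leq\ta_x(Z_k)\leq\ta_y(Z_k\cap T)\leq\Sp_{\min}(Z_k,S)-\dim S+k-1. \]
If $Z_k\cap T$ is smooth at $y$, the last two terms are infinite.

Now let $k=\min\{r,\lceil\alpha\rceil\}$. By \eqref{eq-Zk}, the closed set $\{y'\in Z_k\mid\ta_{y'}(Z_k)\leq\alpha\}$ contains $x$. Let $S$ be one of its components through $x$. Then $\ta_y(Z_k\cap T)=\alpha>k-1$, and the minimal exponent of $Z_k\cap T$ is greater than $\alpha$ at all other points near $y$. So $Z_k\cap T$ satisfies condition (2) of Theorem \ref{thm-main} at $y$, and all the inequalities above are equalities.
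\end{proof}

\end{document}
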